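\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\N}[1]{\left\lVert#1\right\rVert}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Lo}{\mathring{L}}
\newcommand{\Go}{\mathring{G}}
\newcommand{\Pot}{\mathscr{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of compactness for the three-dimensional CR Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Afeltra: on a compact strictly pseudoconvex CR three-manifold with positive CR Yamabe class and everywhere positive p-mass, the solutions of the CR Yamabe equation and of its subcritical approximations form a compact set. The proof examines only a global maximum point and applies a Pohozaev identity only once.
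\end{abstract}

\section{Introduction}

Schoen conjectured that the solutions of the Yamabe equation on a compact Riemannian manifold of positive Yamabe class form a compact set, unless the manifold is conformal to the round sphere. After the work of Schoen \cite{S1}, Li and Zhu \cite{LZhu}, Druet \cite{D}, Marques \cite{M} and Li and Zhang \cite{LZha}, the conjecture was established up to dimension $24$ by Khuri, Marques and Schoen \cite{KMS}. It fails in all higher dimensions \cite{B,BM}.

\vspace{3mm}

The corresponding problem in CR geometry asks for contact forms of constant Webster curvature. On a three-dimensional pseudohermitian manifold $(M,\mathscr{H},\theta)$ of positive CR Yamabe class $\mathscr{Y}(M)$, it amounts to the equation $L_\theta u=u^3$, where $L_\theta=-4\Delta_b+R$ is the conformal sublaplacian. The existence theory is due to Jerison and Lee \cite{JL1,JL2}, Gamara \cite{G} and Gamara and Yacoub \cite{GY}.

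The study of compactness rests on two further results. One is the description of the entire solutions on the Heisenberg group $\H^1$, by Ma and Ou \cite{MO} for subcritical exponents and by Catino, Li, Monticelli and Roncoroni \cite{CLMR} for the critical one. The other is the work of Cheng, Malchiodi and Yang \cite{CMY1}. They defined the p-mass $m_x$ of the blow-up of $M$ at a point $x$ and identified it with the constant term of the Green function, up to a positive factor. From these results Afeltra \cite{A} deduced the following theorem, where
$$\mathscr{M}_p=\{u>0\mid L_\theta u=u^p\}$$
and $\Gamma^{k,\alpha}$ are the Folland--Stein H\"older spaces.

\begin{theorem}\label{Main}
Let $(M,\mathscr{H},\theta)$ be a compact strictly pseudoconvex pseudohermitian three-manifold with $\mathscr{Y}(M)>0$ and $m_x>0$ for all $x\in M$. Given $\e>0$ and $k\in\mathbf{N}$, there is a constant $C$ such that
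$$C^{-1}\le u\le C,\qquad \N{u}_{\Gamma^{k,\alpha}}\le C$$
whenever $u\in\mathscr{M}_p$, $1+\e\le p\le3$ and $0<\alpha<1$. The set $\bigcup_{1+\e\le p\le3}\mathscr{M}_p$ is compact in $\Gamma^{k,\alpha}$.
\end{theorem}

By \cite{CMY1} and a theorem of Takeuchi \cite{T}, the hypothesis on the mass holds when $M$ is embeddable and is not the standard sphere. Without that hypothesis compactness can fail also for nonstandard structures \cite{AP,CMY2}.

The proof in \cite{A}, like its five-dimensional counterpart \cite{AHP}, follows Schoen's scheme. One estimates solutions near isolated simple blow-up points, shows that isolated blow-up points are simple, selects all the blow-up points and separates them, and finally brings in the mass. The Pohozaev identity enters at each of these four stages.

\vspace{3mm}

We prove Theorem \ref{Main} from the same external results by a single continuity argument. Let $q$ be a global maximum point of a large solution, and let $\mu$ be the scale of the bubble at $q$. A suitable multiple $W$ of the solution satisfies $LW=f$, where $f$ carries a fixed amount of its integral at scale $\mu$. Take the largest radius $\rho\le\mu^{1/4}$ up to which $W\le K(\mu+d(q,\cdot))^{-2}$, where $K$ is a large constant. The Pohozaev identity gives
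$$\rho^2+\rho^2\int_{d(q,\cdot)\ge\rho/2}\frac{f}{d(q,\cdot)^2}\le C\,\frac{\mu}{\rho}.$$
The first term comes from the mass, and it shows that $\rho<\mu^{1/4}$. So the bound on $W$ is attained at a point $y$ at distance $\rho$ from $q$. The second term accounts for all other bubbles at once, and it shows that $f$ has small integral near $y$. Since $q$ is a global maximum, $f\le CW^2$ on all of $M$. For this inequality the smallness of $\int f$ gives a pointwise estimate, which shows that the bound is not attained at $y$ after all.

Thus we never need isolated or simple blow-up points, spherical averages, the Harnack inequality, the structure of singular solutions, or a rate for $3-p$.

The closest earlier argument is that of Ahmedou, Tang, Wang and Zhang \cite{ATWZ}, who prove compactness in dimension at least five under conditions on the Chern tensor. They too work at a global maximum, stop at a first radius, and play Green's formula against the Pohozaev identity. Their proof uses two stopping radii, a weighted spherical mean, a second blow-up limit with two cases, and then a separate step on a ball of fixed size. Xu and Yang \cite{XY} study isolated singularities in $\H^n$ through contact points with a multiple of the bubble and the Pohozaev flux. In Riemannian geometry, stopping radii go back at least to Druet \cite{D}, and analysis at a global maximum appears in \cite{LZha} together with moving spheres. Pohozaev identities for integral equations are used in \cite{JLX,LX}. The choice of a point in Lemma \ref{Small} is the standard device of $\e$-regularity proofs, as in \cite{S2}. Our contribution is the combination of the displayed inequality with $f\le CW^2$, which makes the other steps unnecessary.

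\begin{remark}
The mass is used at one point only. We actually show that, if $\mathscr{Y}(M)>0$ and $u_i\in\bigcup_{1+\e\le p\le3}\mathscr{M}_p$ satisfy $\max u_i\to\infty$, then every limit of maximum points of the $u_i$ has nonpositive p-mass.
\end{remark}

\section{Background from CR geometry}

We collect the known facts that we use; see \cite{DT} for the basic notions. From now on $M$ is a smooth, compact, connected, strictly pseudoconvex CR three-manifold without boundary, and $\mathscr{Y}(M)>0$. The letters $c$ and $C$ denote positive constants which may change from line to line.

We write $dV=\theta\wedge d\theta$, $d$ for the Carnot--Carath\'eodory distance, and $D_r(x)$ for its open balls. They have volume at most $Cr^4$ (see \cite{NSW}), and therefore
\begin{equation}\label{Volume}
\int_{D_r(x)}d(x,\cdot)^{-2}\,dV\le Cr^2.
\end{equation}
Since $\mathscr{Y}(M)>0$, the operator $L_\theta$ is invertible. Its Green function $G(x,y)$ is positive, and smooth off the diagonal. For a smooth $\phi>0$ we have
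\begin{equation}\label{Covariance}
L_{\phi^2\theta}w=\phi^{-3}L_\theta(\phi w),
\end{equation}
so the form $\phi^2\theta$, whose volume form is $\phi^4dV$, has Green function $G(x,y)/(\phi(x)\phi(y))$.

\subsection{The Heisenberg group}

On $\H^1=\C\times\R$ we use the product $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}z\overline{z'})$, the contact form $\mathring\theta=dt+iz\,d\overline z-i\overline z\,dz$ and the Haar measure $dx=\mathring\theta\wedge d\mathring\theta$. We denote by $|(z,t)|=(|z|^4+t^2)^{1/4}$ the Kor\'anyi norm and set $B_r=\{|x|<r\}$. The dilations $\delta_r(z,t)=(rz,r^2t)$ are generated by the vector field
$$\Xi=z\partial_z+\overline z\partial_{\overline z}+2t\partial_t,\qquad \operatorname{div}\Xi=4.$$
With $z=x_1+ix_2$, the conformal sublaplacian is
$$\Lo=-(\partial_{x_1}+2x_2\partial_t)^2-(\partial_{x_2}-2x_1\partial_t)^2.$$
Its fundamental solution is $\Go(x)=\gamma|x|^{-2}$ for a constant $\gamma>0$ (see \cite{FS}). Thus for $F\in C_c^\infty(\H^1)$ the potential
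$$\Pot F(x)=\int\Go(y^{-1}x)F(y)\,dy$$
is smooth and satisfies $\Lo\Pot F=F$.

\begin{theorem}[\cite{MO}, \cite{CLMR}]\label{Liouville}
Let $1<p\le3$, and let $U$ be a smooth positive solution of $\Lo U=U^p$ on $\H^1$. Then $p=3$, and up to a left translation and a dilation $U$ is a multiple of $(t^2+(1+|z|^2)^2)^{-1/2}$. In particular $U(x)\le C(1+|x|)^{-2}$.
\end{theorem}

\subsection{Subelliptic estimates}

The following estimates are due to Folland and Stein \cite{FS}; see Section 5 of \cite{JL1}.

\begin{theorem}\label{Regularity}
Let $L$ be the conformal sublaplacian of a pseudohermitian three-manifold, let $\Omega'\Subset\Omega$ be relatively compact open sets, $k\ge0$ and $0<\alpha<1$. Then
\begin{enumerate}
\item $\N{w}_{\Gamma^{0,\alpha}(\Omega')}\le C(\N{Lw}_{L^\infty(\Omega)}+\N{w}_{L^\infty(\Omega)})$;
\item $\N{w}_{\Gamma^{k+2,\alpha}(\Omega')}\le C(\N{Lw}_{\Gamma^{k,\alpha}(\Omega)}+\N{w}_{\Gamma^{k,\alpha}(\Omega)})$;
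\item $\N{w}_{C^{k,\alpha/2}(\Omega')}\le C\N{w}_{\Gamma^{2k,\alpha}(\Omega)}$ and $\N{w}_{\Gamma^{k,\alpha}(\Omega')}\le C\N{w}_{C^{k+1}(\Omega)}$.
\end{enumerate}
Each constant can be kept fixed as the structure varies in a small $C^\infty$ neighborhood of a given one. The last constant does not depend on $\alpha$.
\end{theorem}

\begin{remark}\label{Bootstrap}
Suppose that $Lw=\kappa w^p$ on $\Omega$, where $1\le p\le3$, $C^{-1}\le w\le C$, and $\kappa$ is bounded in every $C^k$. Applying point 1, then point 2 repeatedly, and then point 3, we obtain bounds for $w$ in every $C^k(\Omega')$, with the same uniformity.
\end{remark}

\subsection{Normal coordinates and the Green function}

Fix $\overline q\in M$. For $q$ in a small neighborhood $\mathscr{U}$ of $\overline q$, Jerison and Lee \cite{JL2} construct a contact form $\theta_q=\phi_q^2\theta$ with $\phi_q(q)=1$, together with \emph{CR normal coordinates} identifying a neighborhood of $q$ with $B_{r_0}$, and $q$ with $0$. These objects depend smoothly on $q$ (see the appendix). In particular the functions $\log\phi_q$ are bounded in every $C^k(M)$.

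We write $L_q$, $G_q$ and $dV_q$ for the conformal sublaplacian, Green function and volume form of $\theta_q$. The rescaled form $s^{-2}\delta_s^*\theta_q$ has conformal sublaplacian $L_{q,s}$, where
$$L_{q,s}(w\circ\delta_s)=s^2(L_qw)\circ\delta_s.$$
By \cite[Proposition 5.3 and Section 2]{CMY1},
\begin{equation}\label{Mass}
G_q(q,x)=\Go(x)+A_q+O(|x|),\quad\text{and $A_q$ is a positive multiple of $m_q$.}
\end{equation}
We need two standard consequences of these constructions, with constants independent of $q$. Their proofs are in the appendix.

\begin{lemma}\label{Coordinates}
Uniformly in $q\in\mathscr{U}$, we have $c|x|\le d(q,x)\le C|x|$ and $dV_q=(1+O(|x|^4))\,dx$ on $B_{r_0}$. As $s\to0$ the rescaled structures converge smoothly to that of $\H^1$, and the coefficients of $L_{q,s}-\Lo$ are $O(s^4)$ in every $C^k$ norm on compact sets.
\end{lemma}

\begin{lemma}\label{Green}
We have $c\,d^{-2}\le G\le C\,d^{-2}$ on $M\times M$. If $m_{\overline q}>0$ then, after shrinking $\mathscr{U}$ and $r_0$, there is $c_0>0$ such that
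\begin{equation}\label{Positive}
G_q(q,\cdot)\,dV_q\ge(\Go+c_0)\,dx\quad\text{on $B_{r_0}$, for all $q\in\mathscr{U}$.}
\end{equation}
\end{lemma}

\section{A Pohozaev identity for potentials}

The Pohozaev identity on $\H^1$ is due to Garofalo and Lanconelli \cite{GL}. When written for potentials it has no boundary terms, and it follows from the symmetry and homogeneity of $\Go$.

\begin{lemma}\label{Identity}
If $F\in C_c^\infty(\H^1)$ then $\int F\,(\Pot F+\Xi\Pot F)\,dx=0$.
\end{lemma}

\begin{proof}
The integral is $I'(1)$, where
$$I(\lambda)=\lambda\int F\cdot(\Pot F)\circ\delta_\lambda\,dx=\iint\lambda\,\Go(y^{-1}\delta_\lambda x)F(x)F(y)\,dx\,dy.$$
Since $\lambda\,\Go(y^{-1}\delta_\lambda x)=\lambda^{-1}\Go(x^{-1}\delta_{1/\lambda}y)$, we have $I(\lambda)=I(1/\lambda)$. Hence $I'(1)=0$.
\end{proof}

To localize the identity, fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$.

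\begin{proposition}\label{Pohozaev}
Let $w$ be smooth on $\overline B_2$, and set $F=\chi\Lo w$ and $E=\N{F}_{L^1}+\N{w}_{C^3(\overline B_2\setminus B_{1/2})}$. Then
$$\Big(w(0)-\int\Go F\,dx\Big)\int F\,dx\le\int F\,(w+\Xi w)\,dx+CE\int|x||F|\,dx,$$
where $C$ depends only on $\chi$.
\end{proposition}

\begin{proof}
Let $h=w-\Pot F$. Then $\Lo h=(1-\chi)\Lo w$ is bounded by $CE$ in $C^1(\overline B_2)$. Also $|h|\le CE$ on $\partial B_2$, because $F$ is supported in $B_1$. The weak maximum principle, with the barrier $|z|^2$, gives $|h|\le CE$ in $B_2$. By Theorem \ref{Regularity}, $\N{h}_{C^1(B_1)}\le CE$, and so
$$|h(x)+\Xi h(x)-h(0)|\le CE|x|\quad\text{on }B_1.$$
Lemma \ref{Identity} now yields
$$\int F\,(w+\Xi w)\,dx=\int F\,(h+\Xi h)\,dx\ge h(0)\int F\,dx-CE\int|x||F|\,dx,$$
and $h(0)=w(0)-\int\Go F\,dx$.
\end{proof}

\section{Blow-up analysis at the maximum}

We begin with the pointwise estimate that replaces the study of the other blow-up points.

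\begin{lemma}\label{Small}
For every $\Lambda>0$ there is $\eta>0$ with the following property. Let $W$ and $f$ be positive continuous functions on $M$ such that
$$f\le\Lambda W^2\qquad\text{and}\qquad W(x)\le\Lambda\int_Md(x,\cdot)^{-2}f\,dV\quad\text{for all }x\in M.$$
If $y\in M$ and $\sigma>0$ satisfy $\int_{D_\sigma(y)}f\,dV\le\eta$, then
$$W(y)\le72\Lambda\int_M(\sigma+d(y,\cdot))^{-2}f\,dV.$$
\end{lemma}

\begin{proof}
Let $x$ maximize $(\sigma-d(y,\cdot))^2W$ on $\{d(y,\cdot)\le\sigma\}$, and let $2s=\sigma-d(y,x)>0$. Then $\sigma^2W(y)\le4s^2W(x)$. Moreover $D_s(x)\subset D_\sigma(y)$, and $W\le4W(x)$ on $D_s(x)$. We split the integral over this ball at distance $\ell$ from $x$, where $\ell^2=\sqrt\eta/W(x)$. By \eqref{Volume},
$$\int_{D_s(x)}d(x,\cdot)^{-2}f\,dV\le C\Lambda\ell^2W(x)^2+\ell^{-2}\eta=(C\Lambda+1)\sqrt\eta\,W(x)\le\frac{W(x)}{2\Lambda}$$
if $\eta$ is small. Therefore
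$$W(x)\le2\Lambda\int_{M\setminus D_s(x)}d(x,\cdot)^{-2}f\,dV.$$
Outside $D_s(x)$ we have $\sigma+d(y,\cdot)\le2\sigma+d(x,\cdot)\le3\sigma s^{-1}d(x,\cdot)$. Hence
$$\sigma^2W(y)\le4s^2W(x)\le72\Lambda\sigma^2\int_M(\sigma+d(y,\cdot))^{-2}f\,dV.\qedhere$$
\end{proof}

Now suppose that $u_i\in\mathscr{M}_{p_i}$, with $1+\e\le p_i\le3$, and that
$$u_i(q_i)=\max_Mu_i\to\infty,\qquad q_i\to\overline q,\qquad m_{\overline q}>0.$$
We will reach a contradiction. We drop the index $i$: constants do not depend on it, limits are taken as $i\to\infty$, and all statements are meant for large $i$. We work in CR normal coordinates at $q=q_i$, write $\phi=\phi_q$, and set
$$\mu=u(q)^{-\frac{p-1}{2}}\to0,\qquad W=\frac{u}{\mu^2u(q)\phi}.$$
By \eqref{Covariance},
\begin{equation}\label{Equation}
L_qW=f:=\phi^{p-3}\mu^{2p-4}W^p,\qquad\mu^2W\le\phi^{-1}\ \text{ on }M,\qquad\mu^2W(q)=1.
\end{equation}
Green's formula and Lemma \ref{Green} give a constant $\Lambda\ge\sup\phi^{-1}$ such that
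\begin{equation}\label{Representation}
W(x)=\int_MG_q(x,\cdot)f\,dV_q,\qquad\frac{dV}{\Lambda\,d(x,\cdot)^2}\le G_q(x,\cdot)\,dV_q\le\frac{\Lambda\,dV}{d(x,\cdot)^2}.
\end{equation}
For $s>0$, the function $W_s=s^2W\circ\delta_s$ solves
\begin{equation}\label{Rescaled}
L_{q,s}W_s=s^4f\circ\delta_s=(\mu/s)^{2p-4}(\phi\circ\delta_s)^{p-3}W_s^p.
\end{equation}

\begin{lemma}\label{Bubble}
Along a subsequence, $p\to3$ and $W_\mu$ converges locally uniformly on $\H^1$ to a function $U$ with $0<U\le C(1+|x|)^{-2}$. Moreover
\begin{equation}\label{Lower}
\int_{B_\mu}f\,dx\ge c,\qquad W\ge c\,(\mu+d(q,\cdot))^{-2}\quad\text{on }M.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Equation}, $W_\mu\le\Lambda$ and $W_\mu(0)=1$. By \eqref{Rescaled} and Theorem \ref{Regularity}, the functions $W_\mu$ are locally equicontinuous. It follows that
$$\int_{B_\mu}f\,dx=\int_{B_1}(\phi\circ\delta_\mu)^{p-3}W_\mu^p\,dx\ge c.$$
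Restricting the integral in \eqref{Representation} to $B_\mu$ gives the second inequality in \eqref{Lower}. Thus $W_\mu$ is also locally bounded away from zero. By Remark \ref{Bootstrap}, a subsequence converges smoothly on compact sets to a positive solution of $\Lo U=U^{p_\infty}$, where $p_\infty=\lim p\in[1+\e,3]$. Theorem \ref{Liouville} gives the remaining claims.
\end{proof}

We keep this subsequence, and we may assume that $p\ge11/4$. The global bound in \eqref{Equation} then implies
\begin{equation}\label{Quadratic}
f=\phi^{p-3}(\mu^2W)^{p-2}W^2\le\phi^{-1}W^2\le\Lambda W^2\quad\text{on }M,
\end{equation}
so that $W$ and $f$ satisfy the hypotheses of Lemma \ref{Small}.

The next proposition is our only use of the Pohozaev identity and of the mass.

\begin{proposition}\label{Key}
Let $K>0$, and let $\rho=\rho_i$ satisfy $\rho\to0$, $\rho/\mu\to\infty$ and
\begin{equation}\label{Decay}
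W\le K(\mu+d(q,\cdot))^{-2}\quad\text{on }D_\rho(q).
\end{equation}
Then, with a constant $C$ which may depend on $K$,
\begin{equation}\label{KeyInequality}
\rho^2+\rho^2\int_{M\setminus D_{\rho/2}(q)}d(q,\cdot)^{-2}f\,dV\le C\,\frac{\mu}{\rho}.
\end{equation}
\end{proposition}

\begin{proof}
Let $r$ be a small fixed multiple of $\rho$, such that $B_{4r}\subset D_{\rho/2}(q)$.

We first estimate the derivatives of $W$. If $\mu\le s\le r$, then \eqref{Lower} and \eqref{Decay} show that $W_s$ is comparable to $(\mu/s+|x|)^{-2}$ on $B_4$. By \eqref{Rescaled} and Remark \ref{Bootstrap}, $W_s$ is bounded in $C^3(\overline B_2\setminus B_{1/2})$, and for $s=\mu$ it is bounded in $C^3(\overline B_2)$. On these sets we therefore have $|\Xi W_s|\le C$ and, by Lemma \ref{Coordinates}, $|(\Lo-L_{q,s})W_s|\le Cs^4$. Their images under $\delta_s$ cover $B_r$, so
\begin{equation}\label{Derivatives}
|\Xi W|\le C|x|^{-2},\qquad|(\Lo-L_q)W|\le C\qquad\text{on }B_r.
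\end{equation}

Now set
$$w=W_r,\qquad\nu=\mu/r\to0,\qquad\psi=\phi\circ\delta_r,\qquad g=r^4f\circ\delta_r=\nu^{2p-4}\psi^{p-3}w^p.$$
By \eqref{Rescaled}, \eqref{Decay} and \eqref{Derivatives}, on $B_1$ we have
$$\Lo w=g+O(r^4),\qquad w+|\Xi w|\le C|x|^{-2},\qquad g\le C\nu^{2p-4}(\nu+|x|)^{-2p}.$$
Let $F=\chi\Lo w=\chi g+O(r^4)$. Since $2p-1\ge9/2$, the function $(1+|x|)^{1-2p}$ has uniformly bounded integral over $\H^1$. Together with \eqref{Lower}, this gives
\begin{equation}\label{Moments}
\int\chi g\,dx\ge c,\quad\int F\,dx\ge c,\quad\int|F|\,dx\le C,\quad\int|x||F|\,dx\le C(\nu+r^4).
\end{equation}
In particular the quantity $E$ in Proposition \ref{Pohozaev} is bounded.

Next we integrate by parts, using $w^p\,\Xi w=\Xi(w^{p+1})/(p+1)$ and $\operatorname{div}\Xi=4$:
$$\int\chi g\,(w+\Xi w)\,dx=\frac1{p+1}\int gw\,\big[(p-3)(1-\Xi\log\psi)\chi-\Xi\chi\big]\,dx.$$
The first term in the bracket is nonpositive, because $p\le3$ and $\Xi\log\psi=O(r)$. The second is supported in $B_1\setminus B_{1/2}$, where $gw\le C\nu^{2p-4}\le C\nu$. Since $|x|^{-2}$ is integrable on $B_1$, we obtain
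$$\int F\,(w+\Xi w)\,dx\le C(\nu+r^4).$$
Proposition \ref{Pohozaev} and \eqref{Moments} now give $w(0)-\int\Go F\,dx\le C(\nu+r^4)$, and hence
\begin{equation}\label{Above}
w(0)-\int\Go\chi g\,dx\le C(\nu+r^4).
\end{equation}

On the other hand, \eqref{Representation} and \eqref{Positive} imply
$$W(q)\ge\int(\Go+c_0)(\chi\circ\delta_{1/r})f\,dx+\frac1\Lambda\int_{M\setminus B_r}d(q,\cdot)^{-2}f\,dV.$$
Multiplying by $r^2$ and changing variables in the first integral, we get
\begin{equation}\label{Below}
w(0)-\int\Go\chi g\,dx\ge c_0r^2\int\chi g\,dx+\frac{r^2}\Lambda\int_{M\setminus B_r}d(q,\cdot)^{-2}f\,dV.
\end{equation}
The first term on the right is at least $cr^2$, so it absorbs the term $Cr^4$ in \eqref{Above}. Comparing \eqref{Above} with \eqref{Below} proves \eqref{KeyInequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If the solutions are not uniformly bounded above, then there is a sequence as described before Lemma \ref{Bubble}. By that lemma and Lemma \ref{Coordinates} there is a constant $K_0$ such that, for each fixed $N$, eventually
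$$(\mu+d(q,\cdot))^2W\le K_0\quad\text{on }D_{N\mu}(q).$$
Set $a=\int_{\H^1}U^3dx<\infty$, and fix
$$K>\max\{K_0,\,288\Lambda a\}.$$
Let $\rho$ be the largest radius in $(0,\mu^{1/4}]$ for which \eqref{Decay} holds. Then $\rho\to0$ and $\rho/\mu\to\infty$, so Proposition \ref{Key} applies. It gives
$$\rho\le C\mu^{1/3}<\mu^{1/4}\qquad\text{and}\qquad J:=\rho^2\int_{M\setminus D_{\rho/2}(q)}d(q,\cdot)^{-2}f\,dV\to0.$$
By the maximality of $\rho$ there is a point $y$ such that
\begin{equation}\label{Contact}
d(q,y)=\rho,\qquad(\mu+\rho)^2W(y)\ge K.
\end{equation}

On $D_{\rho/2}(y)$ we have $\rho/2<d(q,\cdot)<3\rho/2$. Hence $\int_{D_{\rho/2}(y)}f\,dV\le\frac94J\to0$, and we can apply Lemma \ref{Small} with $\sigma=\rho/2$. Since $\rho/2+d(y,\cdot)\ge\frac12\max\{\rho,d(q,\cdot)\}$, it yields
$$\rho^2W(y)\le288\Lambda\Big(\int_{D_{\rho/2}(q)}f\,dV+J\Big).$$
After the dilation $\delta_\mu$, the last integral becomes the integral of $(1+o(1))W_\mu^p$ over sets which exhaust $\H^1$. On these sets $W_\mu^p\le C(1+|x|)^{-11/2}$ by \eqref{Decay}, so the integral tends to $a$ by dominated convergence. As $\mu/\rho\to0$, \eqref{Contact} gives $K\le288\Lambda a$, which contradicts the choice of $K$.

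Thus $u\le C$ for all $u\in\mathscr{M}_p$ with $1+\e\le p\le3$, and these functions are equicontinuous by Theorem \ref{Regularity}. The formula $u(x)=\int G(x,\cdot)u^p\,dV$ gives $\max u\le C(\max u)^p$, so $\max u\ge c$ because $p\ge1+\e$. By equicontinuity $\int u^p\,dV\ge c$. Since $\inf G>0$, the same formula gives $u\ge c$. Remark \ref{Bootstrap} now bounds $u$ in every $C^k(M)$, and hence in $\Gamma^{k,\alpha}$ uniformly in $\alpha$. Finally, by the Arzel\`a--Ascoli theorem, every sequence of solutions has a subsequence converging smoothly to a positive solution with exponent in $[1+\e,3]$.
\end{proof}

\appendix
\section{Uniform estimates in CR normal coordinates}

We first recall why the construction in \cite{JL2} is smooth in $q$. Choose a smooth unit section of $\mathscr{H}$ near $\overline q$, and let the one-jet of $\log\phi_q$ at $q$ be zero. The finitely many further Taylor coefficients that are needed are found successively from fixed linear systems, whose data are derivatives of the curvature and torsion at $q$ (see Section 3 of \cite{JL2}). One takes for $\log\phi_q$ the resulting polynomial multiplied by a cutoff function. The coordinates and an adapted unit coframe $(\theta_q,\theta_q^1)$ are then obtained by solving ordinary differential equations. Each of these operations is smooth in $q$.

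\begin{proof}[Proof of Lemma \ref{Coordinates}]
The plane $t=0$ is horizontal at $q$, so the comparison of $d(q,x)$ with $|x|$ is the ball-box theorem \cite{NSW}. By \cite[Proposition A.5]{CMY1},
\begin{align*}
\theta_q&=(1+O(|x|^4))\,\mathring\theta+O(|x|^5)\,dz+O(|x|^5)\,d\overline z,\\
\theta_q^1&=\sqrt2\,(1+O(|x|^4))\,dz+O(|x|^4)\,d\overline z+O(|x|^3)\,\mathring\theta.
\end{align*}
If $b_q(x)$ is smooth in $(q,x)$ and is $O(|x|^j)$ for each $q$, then by Taylor's formula $s^{-j}b_q(\delta_sx)$ is smooth in $(q,s,x)$ up to $s=0$. Consequently
$$\big(s^{-2}\delta_s^*\theta_q,\ s^{-1}\delta_s^*\theta_q^1\big)=\big(\mathring\theta,\ \sqrt2\,dz\big)+O(s^4)$$
in every $C^k$ norm on compact sets, uniformly in $q$. The dual frame, the connection, the curvature and the volume form are computed from a unit coframe by differentiation and algebraic operations. Hence $L_{q,s}=\Lo+O(s^4)$ and $s^{-4}\delta_s^*dV_q=(1+O(s^4))\,dx$ in the same sense. Evaluating the last formula on $|x|=1$ gives the claim about $dV_q$.
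\end{proof}

\begin{proof}[Proof of Lemma \ref{Green}]
Let $\zeta\in C_c^\infty(B_{r_0})$ equal $1$ near $0$, and define on $M$
$$h_q=G_q(q,\cdot)-\zeta\Go.$$
By \eqref{Mass}, $h_q$ is continuous and $h_q(q)=A_q$. On $|x|=1$, Lemma \ref{Coordinates} gives $s^4(L_q\Go)\circ\delta_s=(L_{q,s}-\Lo)\Go=O(s^4)$. So, away from $q$, the function $L_qh_q=-L_q(\zeta\Go)$ is bounded uniformly in $q$. This equation holds across $q$ in the sense of distributions, because $h_q$ is bounded: cutting off a test function at scale $s$ produces an error $O(s^{-2})$ on a set of volume $O(s^4)$.

Thus $L_\theta(\phi_qh_q)$ is bounded in $L^\infty(M)$. Since $G>0$, we have $|\phi_qh_q|\le C\,L_\theta^{-1}1\le C$, and by Theorem \ref{Regularity} the functions $h_q$ are equicontinuous. Their boundedness shows that $G$ is comparable to $d^{-2}$ near $(\overline q,\overline q)$. As $\overline q$ is arbitrary, and $G$ is continuous and positive off the diagonal, the first claim follows.

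As $q\to\overline q$ we have $h_q\to h_{\overline q}$ pointwise on $M\setminus\{\overline q\}$, and therefore uniformly on $M$. If $m_{\overline q}>0$, we can then shrink $\mathscr{U}$ and $r_0$ so that on $B_{r_0}$
$$G_q(q,\cdot)\,dV_q\ge\big(\Go+\tfrac12A_{\overline q}\big)(1-C|x|^4)\,dx\ge\big(\Go+\tfrac14A_{\overline q}\big)\,dx.\qedhere$$
\end{proof}

\end{document}
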